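\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\numberwithin{equation}{section}

\newcommand*{\C}{\mathbb{C}}
\newcommand*{\Lie}{\mathcal{L}}
\newcommand*{\Oh}{\mathcal{O}}
\newcommand*{\del}{\partial}
\newcommand*{\delbar}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Parabolic Curvature from a Single Commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Thomas identifies the leading term of the curvature of an $L$-parabolic family $\lambda\Phi+d_A+\lambda^{-1}\Psi$ with the $\mu$-holomorphicity term from the theory of higher complex structures. We give a short proof. Two scalar differential operators annihilate a generator of $L$, hence so does their commutator, and the theorem is the coefficient of $\lambda^{-2}$ in this identity. The same use of the Leibniz rule proves Thomas's second theorem, which realizes infinitesimal higher diffeomorphisms by changing $L$.
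\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fock and Thomas \cite{FT} introduced \textbf{higher complex structures} on a surface as a possible geometric model for the components of character varieties found by Hitchin \cite{Hit}. Such a structure is described by tensors $(\mu_2,\dots,\mu_n)$. A cotangent vector to their moduli space, which is studied in \cite{FT,Nolte}, is described by tensors $(t_2,\dots,t_n)$ solving a system of first order equations $\zeta_2=\dots=\zeta_n=0$. This system is called \textbf{$\mu$-holomorphicity}.

Building on the parabolic reduction of Bilal--Fock--Kogan \cite{BFK}, Thomas \cite{Tho} showed that the same system governs the curvature of certain families of connections. His proof first computes the curvature modulo terms which are quadratic in $t$ or contain two derivatives. This step, the appendix of \cite{Tho}, is a recursion on the columns of the connection matrix followed by an induction. A second lemma and a count of weights then show that the neglected terms do not reach the leading order. In this paper, we replace all these steps by the expansion of one commutator.

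\bigskip
\noindent\textbf{\textit{Structure and results.}}
Section \ref{Sec:def} collects the definitions. A higher complex structure gives a bundle $V$, a line subbundle $L$ and a nilpotent field $\Phi$. We consider families
\begin{equation}\label{Eq:family}
C(\lambda)=\lambda\Phi+d_A+\lambda^{-1}\Psi \quad\text{ with }\quad d_A(\Phi)=0.
\end{equation}
For large $\lambda$, a normal form of $C(\lambda)$ provides functions $(\hat\mu_k,\hat t_k)$, whose leading terms are the $\mu_k$ and a covector $(t_k)$. If $C(\lambda)$ is $L$-parabolic, its curvature is given by functions $\xi_2,\dots,\xi_n$. In Section \ref{Sec:semi} we prove the main theorem of \cite{Tho}, which is Theorem 4.7 there.

\begin{introthm}[Theorem \ref{Thm:curv}]\label{A}
For an $L$-parabolic family \eqref{Eq:family} and $2\leq k\leq n$, we have $\xi_k=\lambda^{k-1}\zeta_k+\Oh(\lambda^{k-2})$ as $\lambda\to\infty$. In particular, the covector of a flat family is $\mu$-holomorphic.
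\end{introthm}

With $\hbar=\lambda^{-1}$, the normal form consists of two equations $Rs=0$ and $(\bar D-\tilde Q)s=0$ for a section $s$ of $L$. The proof takes the coefficient of $\hbar^2$ in $[R,\bar D-\tilde Q]s=0$. Its only computation, Lemma \ref{Lem:key}, also gives the second result of \cite{Tho}, which is Theorem 4.10 there.

\begin{introthm}[Theorem \ref{Thm:action}]\label{B}
For a flat family \eqref{Eq:family}, an infinitesimal change of $L$ acts on $(\mu_k,t_k)_{2\leq k\leq n}$ as an infinitesimal higher diffeomorphism, whose Hamiltonian is the leading symbol of that change.
\end{introthm}

Section \ref{Sec:trace}, which is not needed for these two proofs, expresses $t_k$ and $\zeta_k$ as traces. We take only definitions from the literature.

\bigskip
\noindent\textbf{\textit{Earlier work.}}
Viewing the Ward identities of $W$-algebras as the compatibility condition of two scalar equations goes back to \cite{BFK,GLM}. Fock and Thomas \cite{FT} interpret $\mu$-holomorphicity as the vanishing, modulo $t^2$, of the Poisson bracket of two generators of an ideal; see also the thesis \cite{Thesis} for an earlier treatment of the parabolic curvature. The telescoping sum in \eqref{Eq:left} has a counterpart in the appendix of \cite{Tho}, and the Leibniz computation of Lemma \ref{Lem:key} is essentially the one Thomas makes for Theorem \ref{B}. What we add is that this computation, applied to the operator $\tilde Q$, already proves Theorem \ref{A}. After rescaling, powers of $\hbar$ discard all unwanted terms, and the connection matrix never has to be determined.

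Kydonakis--Reid--Thomas \cite[Section 7.3]{KRT} give another gauge-theoretic approach. For unitary connections on Fock bundles, they show that $\mu$-holomorphicity is equivalent to $F(A)\in\mathrm{Im}(\ad_\Phi)$. This criterion corresponds to the second sentence of Theorem \ref{A}. The first sentence requires in addition the expansions of $\hat t_k$ and $\xi_k$. Our proof works directly with these expansions, and the criterion comes out as Corollary \ref{Cor:KRT}, with no Hermitian structure involved.

\bigskip
\noindent\textbf{\textit{Notations.}}
We fix $n\geq2$ and a closed surface $S$ with a reference complex structure and canonical bundle $K$. For a local holomorphic coordinate $z$, we write $\del=\del/\del z$ and $\delbar=\del/\del\bar z$, and $(p,\bar p)$ are the corresponding fiber coordinates on $T^{*\C}S$. We identify a 2-form with its coefficient in front of $dz\wedge d\bar z$. An expression such as $\del f$ always denotes a function, not a composition of operators.

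\section{Higher complex structures and $L$-parabolic connections}\label{Sec:def}

This section fixes the objects appearing in the two theorems, following \cite{FT,Tho}.

\subsection{Higher complex structures and covectors}

A \textbf{higher complex structure} of order $n$ is a field of ideals of polynomials on the fibers of $T^{*\C}S$, locally of the form
$$I=\langle p^n,-\bar p+Q(p)\rangle,\qquad Q(p)=\mu_2p+\dots+\mu_np^{n-1},\qquad |\mu_2|\neq1.$$
A \textbf{covector} is a tuple $t=(t_2,\dots,t_n)$ with $t_k\in\Gamma(K^k)$. We set $\mu_1=0$ and $t_m=0$ for $m>n$. For a tuple of functions $v=(v_2,\dots,v_n)$ and $2\leq k\leq n$, put
\begin{equation}\label{Eq:Lie}
(\Lie_vt)_k=\sum_{\ell=2}^n\Big((k+\ell-2)\,t_{k+\ell-2}\,\del v_\ell+(\ell-1)\,v_\ell\,\del t_{k+\ell-2}\Big).
\end{equation}
The \textbf{$\mu$-holomorphicity term} of \cite[Theorem 3]{FT} is
\begin{equation}\label{Eq:zeta}
\zeta_k=-\delbar t_k+(\Lie_\mu t)_k,
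\end{equation}
and $t$ is \textbf{$\mu$-holomorphic} if all $\zeta_k$ vanish.

An \textbf{infinitesimal higher diffeomorphism} is given by a Hamiltonian $H=v_2p+\dots+v_np^{n-1}$. Write $P=t_2p^{n-2}+\dots+t_n$. By definition, $H$ acts by Poisson bracket on $-\bar p+Q$ and on $-p^n+P$. The first bracket is reduced using $p^n=0$, and the second using $p^n=P$, to first order in $t$. Thus, modulo $p^n$,
$$\delta Q=\delbar H+\del_pH\,\del Q-\del_pQ\,\del H,\qquad \delta P=nP\,p^{-1}\del H+\del_pH\,\del P-\del_pP\,\del H.$$
The coefficients of $p^{k-1}$ and of $p^{n-k}$ respectively, for $2\leq k\leq n$, are
\begin{equation}\label{Eq:ham}
\delta\mu_k=\delbar v_k+\sum_{\substack{\ell+m=k+2\\ \ell,m\geq2}}\Big((\ell-1)v_\ell\,\del\mu_m-(m-1)\mu_m\,\del v_\ell\Big),\qquad \delta t_k=(\Lie_vt)_k.
\end{equation}

\subsection{Induced bundle}

Let $V=(\C[p,\bar p]/I)\otimes K^{(n-1)/2}$, and let $L\subset V$ be the line subbundle coming from the constant polynomials. Multiplication by $p$ and by $\bar p$ defines the field $\Phi=\Phi_1dz+\Phi_2d\bar z$. We fix a volume form on $V$, and all connections preserve it.

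Locally, choose a generator $e_1$ of $L$ such that the sections $e_j=\Phi_1^{j-1}e_1$, for $1\leq j\leq n$, form a frame of unit volume. We call it a \textbf{standard frame} and put $e_j=0$ for $j>n$. In this frame, $\Phi_1$ is the constant matrix $J$ given by $Je_j=e_{j+1}$, and $\Phi_2=Q(J)$.

\subsection{$L$-parabolic connections}

Given a connection on $V$, let $\nabla$ and $\bar\nabla$ be its covariant derivatives along $\del$ and $\delbar$, and let $F=[\nabla,\bar\nabla]$ be its curvature. The connection is \textbf{$L$-parabolic} if $F$ is trace-orthogonal to all traceless endomorphisms preserving $L$. Equivalently, $F(V)\subset L$ and $F(L)=0$. This holds for flat connections.

An \textbf{$L$-parabolic gauge} is a local frame $(s,\nabla s,\dots,\nabla^{n-1}s)$ of unit volume, where $s$ is a section of $L$. Multiplying $s$ by a function $f$ changes this tuple by a triangular matrix with diagonal entries $f$, hence multiplies its volume by $f^n$. So $s$, if it exists, is unique up to an $n$-th root of unity. The gauge defines functions $\hat t_k$ and $\hat\mu_k$ by
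\begin{equation}\label{Eq:coord}
\nabla^ns=\sum_{k=2}^n\hat t_k\nabla^{n-k}s,\qquad \bar\nabla s=\sum_{k=1}^n\hat\mu_k\nabla^{k-1}s.
\end{equation}
The first sum has no term $k=1$ because the matrix of $\nabla$ is traceless. For an $L$-parabolic connection, the \textbf{parabolic curvature} $(\xi_k)$ is defined by
\begin{equation}\label{Eq:xi}
F\nabla^{k-1}s=\xi_ks\qquad(1\leq k\leq n),
\end{equation}
so that $\xi_1=0$. These definitions are unaffected if $s$ is multiplied by a non-zero constant.

\section{Semiclassical analysis}\label{Sec:semi}

We first rescale the $L$-parabolic gauge so that it has a limit at $\lambda=\infty$. Both theorems are then read off from commutators.

\subsection{Setting and parametrization}

Let $C(\lambda)$ be a family \eqref{Eq:family} with $\Psi\in\Omega^1(S,\mathfrak{sl}(V))$. We work near a point of $S$, in a standard frame, and put $\hbar=\lambda^{-1}$. A function, a section or a differential operator is called \textbf{regular} if its coefficients are smooth, and holomorphic in $\hbar$, near $\hbar=0$. The symbol $\Oh(\hbar^j)$ stands for $\hbar^j$ times a regular object. The operators
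$$D=\hbar\nabla=J+\hbar(\del+A_1)+\hbar^2\Psi_1,\qquad \bar D=\hbar\bar\nabla=Q(J)+\hbar(\delbar+A_2)+\hbar^2\Psi_2$$
are regular. The coefficients of $\lambda^2$ and $\lambda$ in the curvature $F$ of $C(\lambda)$ are $[\Phi_1,\Phi_2]=0$ and $d_A(\Phi)=0$. Hence $F=F_0+\Oh(\hbar)$ is regular, and $[D,\bar D]=\hbar^2F$. For regular functions $f$ and $g$, the Leibniz rule now gives
\begin{align}
[D^n,f]&=n\hbar\,\del f\,D^{n-1}+\tbinom n2\hbar^2\,\del^2f\,D^{n-2}+\Oh(\hbar^3),\label{Eq:L1}\\
[fD^a,gD^b]&=\hbar\,(af\,\del g-bg\,\del f)\,D^{a+b-1}+\Oh(\hbar^2),\label{Eq:L2}\\
[\bar D,fD^a]&=\hbar\,\delbar f\,D^a+\Oh(\hbar^2).\label{Eq:L3}
\end{align}

\begin{prop}\label{Prop:param}
For large $\lambda$, the connection $C(\lambda)$ has an $L$-parabolic gauge. Up to a factor depending only on $\lambda$, its first vector $s$ satisfies
\begin{equation}\label{Eq:limit}
D^js=e_{j+1}+\Oh(\hbar)\qquad\text{for all }j\geq0.
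\end{equation}
The functions $\tilde t_k=\hbar^{k-1}\hat t_k$ and $\tilde\mu_k=\hbar^{2-k}\hat\mu_k$ are regular, and $\tilde\mu_k=\mu_k+\Oh(\hbar)$ for $1\leq k\leq n$.
\end{prop}

\begin{proof}
Since $D=J+\Oh(\hbar)$, the volume $\Delta$ of $(e_1,De_1,\dots,D^{n-1}e_1)$ is $1+\Oh(\hbar)$. The section $s=\Delta^{-1/n}e_1$ satisfies \eqref{Eq:limit}, and $(s,Ds,\dots,D^{n-1}s)$ has unit volume. So $\hbar^{(n-1)/2}s$ generates an $L$-parabolic gauge. Equations \eqref{Eq:coord} become
\begin{equation}\label{Eq:system}
D^ns=\hbar\tilde Ps,\quad \bar Ds=\tilde Qs,\qquad\text{where }\ \tilde P=\sum_{k=2}^n\tilde t_kD^{n-k},\quad\tilde Q=\sum_{k=1}^n\tilde\mu_kD^{k-1}.
\end{equation}
By \eqref{Eq:limit}, a regular section has regular coordinates in the frame $(s,\dots,D^{n-1}s)$, and at $\hbar=0$ these are its coordinates in the standard frame. We apply this to the sections $\hbar^{-1}D^ns=\Oh(1)$ and $\bar Ds=Q(J)e_1+\Oh(\hbar)$.
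\end{proof}

From now on, $s$ is normalized by \eqref{Eq:limit}. The \textbf{covector of the family} is given by the values $t_k$ of $\tilde t_k$ at $\hbar=0$, so that $\hat t_k=\lambda^{k-1}t_k+\Oh(\lambda^{k-2})$. Proposition \ref{Prop:trace} below confirms that the $t_k$ are tensors. We put
$$R=D^n-\hbar\tilde P.$$

\subsection{$\mu$-holomorphicity from flatness}

\begin{thm}\label{Thm:curv}
Suppose that the family $C(\lambda)$ is $L$-parabolic. Then
$$\xi_k=\lambda^{k-1}\zeta_k+\Oh(\lambda^{k-2})\qquad(2\leq k\leq n),$$
with $\zeta_k$ given by \eqref{Eq:zeta}. In particular, if $C(\lambda)$ is flat, its covector is $\mu$-holomorphic.
\end{thm}

The indices $k=2,\dots,n$ will correspond to the vectors $e_{n-1},\dots,e_1$, so we can ignore $e_n$. For two sections, we write $u\equiv u'$ if $u-u'=\hbar^2c\,e_n+\Oh(\hbar^3)$ for some function $c$ on the chart.

\begin{lemma}\label{Lem:key}
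Let $\tilde H=\sum_{\ell=1}^n\tilde v_\ell D^{\ell-1}$, where $\tilde v_\ell=v_\ell+\Oh(\hbar)$ and $v_1=0$. Then
$$[R,\tilde H]s\equiv\hbar^2\sum_{k=2}^n(\Lie_vt)_k\,e_{n+1-k}.$$
\end{lemma}

\begin{proof}
We treat each summand of $\tilde H$ separately, using \eqref{Eq:limit} throughout. For $\ell=1$, write $\tilde v_1=\hbar w$. Then \eqref{Eq:L2} gives $[R,\tilde v_1]s=n\hbar^2\,\del w\,D^{n-1}s+\Oh(\hbar^3)\equiv0$.

For $\ell\geq2$, Equation \eqref{Eq:L1} gives
$$[D^n,\tilde v_\ell D^{\ell-1}]s=n\hbar\,\del\tilde v_\ell\,D^{\ell-2}(D^ns)+\tbinom n2\hbar^2\,\del^2\tilde v_\ell\,D^{n+\ell-3}s+\Oh(\hbar^3).$$
The second term is $\equiv0$ because $n+\ell-3\geq n-1$. In the first term we substitute $D^ns=\hbar\tilde Ps$. This yields the first line below, and \eqref{Eq:L2} yields the second:
\begin{align*}
[D^n,\tilde v_\ell D^{\ell-1}]s&\equiv\hbar^2\sum_{m=2}^n n\,t_m\,\del v_\ell\;e_{n-m+\ell-1},\\
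[\hbar\tilde P,\tilde v_\ell D^{\ell-1}]s&\equiv\hbar^2\sum_{m=2}^n\big((n-m)\,t_m\,\del v_\ell-(\ell-1)\,v_\ell\,\del t_m\big)\,e_{n-m+\ell-1}.
\end{align*}
In the difference, the vector $e_{n+1-k}$ occurs for $m=k+\ell-2$, with coefficient $\hbar^2\big(m\,t_m\,\del v_\ell+(\ell-1)v_\ell\,\del t_m\big)$. Summing over $\ell$ gives \eqref{Eq:Lie}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:curv}]
By \eqref{Eq:system}, both $R$ and $\bar D-\tilde Q$ annihilate $s$. So does their commutator, which means that
$$[R,\bar D]s=[R,\tilde Q]s.$$
Lemma \ref{Lem:key} with $v=\mu$ computes the right side. On the left, $[D,\bar D]=\hbar^2F$ and \eqref{Eq:L3} give
\begin{equation}\label{Eq:left}
[R,\bar D]=[D^n,\bar D]+\hbar[\bar D,\tilde P]=\hbar^2\sum_{k=1}^nD^{n-k}FD^{k-1}+\hbar^2\sum_{k=2}^n\delbar\tilde t_k\,D^{n-k}+\Oh(\hbar^3).
\end{equation}
We apply this to $s$ and compare the coefficients of $\hbar^2$. By \eqref{Eq:zeta}, the result is
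\begin{equation}\label{Eq:main}
\sum_{k=1}^nJ^{n-k}F_0e_k=\sum_{k=2}^n\zeta_k\,e_{n+1-k}\mod e_n.
\end{equation}
Finally, \eqref{Eq:xi} reads $FD^{k-1}s=\hbar^{k-1}\xi_ks$. Hence $\hbar^{k-1}\xi_k$ is regular, and its value $x_k$ at $\hbar=0$ satisfies $F_0e_k=x_ke_1$. The left side of \eqref{Eq:main} is therefore $\sum_kx_ke_{n+1-k}$, and $x_k=\zeta_k$ for $2\leq k\leq n$.
\end{proof}

\begin{Remark}\label{Rem:general}
The family was not assumed to be $L$-parabolic until after \eqref{Eq:main}. That identity thus holds for every family \eqref{Eq:family}.
\end{Remark}

\subsection{Infinitesimal action and higher diffeomorphisms}

Let $C(\lambda)$ be flat, so that it is parabolic for every line subbundle. As in \cite{Tho}, an \textbf{infinitesimal change of $L$} is a variation
\begin{equation}\label{Eq:change}
\delta s=\hat v_1s+\hat v_2\nabla s+\dots+\hat v_n\nabla^{n-1}s,\qquad \hbar^{2-\ell}\hat v_\ell=v_\ell+\Oh(\hbar)\ \text{ for }\ell\geq2.
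\end{equation}
It induces the infinitesimal gauge transformation $X\colon\nabla^js\mapsto\nabla^j\delta s$, where $0\leq j<n$, and $\hat v_1$ is determined by $\tr X=0$. The variations of $\hat t_k$ and $\hat\mu_k$ are obtained by linearizing \eqref{Eq:coord}.

\begin{thm}\label{Thm:action}
Under \eqref{Eq:change}, the leading terms $(\mu_k,t_k)_{2\leq k\leq n}$ vary according to \eqref{Eq:ham}, that is, by the infinitesimal higher diffeomorphism with Hamiltonian $H=v_2p+\dots+v_np^{n-1}$.
\end{thm}

In \cite{Tho}, the Hamiltonian is written with a constant term, which comes from $\hat v_1$ and does not enter the variation formulas obtained there. The first step below shows that it drops out in the limit.

\begin{proof}
Write $\delta s=\hbar^{-1}\tilde Hs$, with $\tilde H=\sum_\ell\tilde v_\ell D^{\ell-1}$ and $\tilde v_\ell=\hbar^{2-\ell}\hat v_\ell$. Then $\hbar X$ maps $D^js$ to $D^j\tilde Hs$. In this frame, $\tilde v_1$ contributes a triangular matrix with diagonal entries $\tilde v_1$. The other summands contribute $H(J)+\Oh(\hbar)$, and $H(J)$ is nilpotent. So $\tr X=0$ forces $\tilde v_1=\Oh(\hbar)$.

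Linearizing \eqref{Eq:system} gives $\hbar\,\delta\tilde P\,s=R\,\delta s$ and $\delta\tilde Q\,s=(\bar D-\tilde Q)\,\delta s$. Since $R$ and $\bar D-\tilde Q$ annihilate $s$, we get
$$\delta\tilde P\,s=\hbar^{-2}[R,\tilde H]s,\qquad \delta\tilde Q\,s=\hbar^{-1}[\bar D-\tilde Q,\tilde H]s.$$
By Lemma \ref{Lem:key}, the first section is regular and $\delta t_k=(\Lie_vt)_k$. By \eqref{Eq:L2} and \eqref{Eq:L3}, the second one equals
$$\sum_{\ell=2}^n\delbar v_\ell\,e_\ell+\sum_{\ell,m=2}^n\big((\ell-1)v_\ell\,\del\mu_m-(m-1)\mu_m\,\del v_\ell\big)\,e_{\ell+m-2}+\Oh(\hbar).$$
At $\hbar=0$, the coefficient of $e_k$ is $\delta\mu_k$, and it agrees with \eqref{Eq:ham}.
\end{proof}

\section{Trace formulas}\label{Sec:trace}

In this last section, we recover the description of the covector given in \cite{Tho} and the curvature criterion of \cite{KRT}. Both follow from the identity
\begin{equation}\label{Eq:trace}
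\sum_{k=1}^nJ^{n-k}Me_k=\sum_{k=1}^n\tr(J^{k-1}M)\,e_{n+1-k},
\end{equation}
valid for any matrix $M$. Indeed, for the elementary matrix sending $e_b$ to $e_a$, both sides equal $e_{n+a-b}$.

\begin{prop}\label{Prop:trace}
In a standard frame, $t_k=\tr(\Phi_1^{k-1}A_1)$ for $2\leq k\leq n$. Moreover $t_k\in\Gamma(K^k)$.
\end{prop}

\begin{proof}
We expand $D^n$ to first order in $\hbar$. Since $J^n=0$ and the $e_k$ are constant, we find $D^ns=\hbar\sum_kJ^{n-k}A_1e_k+\Oh(\hbar^2)$. Comparing with \eqref{Eq:system} and using \eqref{Eq:trace} gives the formula.

In another holomorphic coordinate $w$, both $\Phi_1$ and $\del+A_1$ are multiplied by $dz/dw$, and the standard frame changes by a diagonal matrix $g$. The extra term $g^{-1}\del g$ in the connection matrix is diagonal, so it does not contribute to the trace. Hence $t_k$ is multiplied by $(dz/dw)^k$.
\end{proof}

\begin{coro}\label{Cor:KRT}
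Let $d_A$ be any connection with $d_A(\Phi)=0$, and put $t_k=\tr(\Phi_1^{k-1}A_1)$ in a standard frame. Then $\zeta_k=\tr(\Phi_1^{k-1}F(A))$ for $2\leq k\leq n$. In particular, $t$ is $\mu$-holomorphic if and only if $F(A)\in\mathrm{Im}(\ad_\Phi)$.
\end{coro}

\begin{proof}
Take $\Psi=0$, so that $F_0=F(A)$. By Remark \ref{Rem:general} and Proposition \ref{Prop:trace}, the formula follows from \eqref{Eq:main} and \eqref{Eq:trace}. Since $\Phi_2$ is a polynomial in $J$, the image of $\ad_\Phi$ in 2-forms is $\mathrm{Im}(\ad_J)$. This is the trace-orthogonal of the centralizer of $J$, which is spanned by $1,J,\dots,J^{n-1}$. As $\tr F(A)=0$, the equivalence follows.
\end{proof}

\end{document}
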